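\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\setlength{\parskip}{5pt}

\title[Connectivity criteria for quantum graphs]{A short proof of the connectivity criteria for quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Courtney, Ganesan and Wasilewski proved that nine descriptions of connectivity agree for undirected tracial quantum graphs. We give a short, self-contained proof of their theorem. The criteria involving reducibility, invariant projections and graph homomorphisms all express the vanishing of one product of two projections. The criteria involving the generated algebra follow from a minimal projection argument in the GNS representation. The proof needs no Kraus decomposition, change of representation, or comparison theorem for graph homomorphisms. It also yields the Laplacian criterion for all KMS-symmetric quantum graphs.
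\end{abstract}

\maketitle

\section{Introduction}

A quantum graph is a graph whose algebra of functions on the vertices is replaced by a finite dimensional C*-algebra $\M$. Its edges can be specified in two ways. In the \textbf{operator space model}, which comes from zero-error communication \cite{DSW} and from quantum relations \cite{Wea}, they form a bimodule $S$ over the commutant $\M'$. In the \textbf{adjacency matrix model} of \cite{MRV}, they are given by a linear map $A\colon\M\to\M$ which is idempotent for a quantum Schur product. See \cite{Daw24,Was} for the passage between the two.

Connectivity was first defined separately in each model. Ch\'avez-Dom\'inguez and Swift \cite{CS} asked that some power of $S\subset M_n$ be all of $M_n$. Matsuda \cite{Mat} asked that there be no homomorphism onto the trivial graph with two vertices. Courtney, Ganesan and Wasilewski \cite[Theorem 3.4]{CGW} then proved the equivalence of nine conditions, which link these definitions to irreducibility of $A$ and to the kernel of the Laplacian. Since then, Zhu \cite[Proposition 4.8]{Zhu} has described strong connectivity by morphisms in the operator space model. Spitzer \cite{Spi} has recovered connectivity by asking whether the edge set is disjoint from $X\times X^c$ for a projective subset $X$, a viewpoint close to Lemma \ref{lem:cut} below. The only proof of the whole equivalence that we know of is the one in \cite{CGW}.

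That proof has three main parts.
\begin{itemize}
\item Reducibility is turned into a commutation relation by the Kadison--Schwarz inequality \cite[Lemma 2.7]{CGW}.
\item The algebra generated by $S$ is treated by a change of representation, Burnside's theorem, a block matrix argument for adjoining a unit, and a comparison of Kraus decompositions \cite[3.5--3.7]{CGW}.
\item The three notions of homomorphism are compared by Frobenius algebra computations and the order on completely positive maps \cite[3.8, 3.9]{CGW}, together with \cite[Theorem 4.9]{Mat}.
\end{itemize}

We replace these parts by two short lemmas. Let $P$ be the Choi matrix of $A$ and let $p,q\in\M$ be projections. Lemma \ref{lem:cut} observes that each formalism expresses the absence of edges between $p$ and $q$ through the same element $(q\otimes p)P$. Since this is a product of two projections, it vanishes as soon as its trace does. This replaces the first and third parts. Lemma \ref{lem:gen} replaces the second part by staying in the GNS representation. There $A$ itself belongs to $S$, and the cyclic subspaces of $C^*(S)$ are right ideals of $\M$. So they come from projections in $\M$, whether or not $C^*(S)$ contains the identity.

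The ingredients have precedents. The formula $S=\spn\M'A\M'$ appears in \cite[Proposition 2.5]{Daw25}. The trace of $P$ is used to count edges in \cite[Section 1]{Mat}, following Gromada, and a similar trace computation occurs in the proof of \cite[Theorem 4.7]{BGH}. The use of a minimal projection is the classical argument for C*-algebras of compact operators \cite[Section 1.4]{Arv}. For the Laplacian we keep the argument of \cite[Proposition 4.4]{CGW}, and prove in one line the commutator formula from \cite{Mat} on which it rests.

Section \ref{sec:prelim} contains the definitions and the rules for computing with Choi matrices. Section \ref{sec:conn} proves the theorem. Section \ref{sec:nontracial}, which is not needed for that proof, carries the argument over to non-tracial functionals. The separate results of \cite{CGW} on directed, bipartite and regular graphs are not treated here.

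\section{Preliminaries}\label{sec:prelim}

All algebras and Hilbert spaces are finite dimensional. We use two elementary facts about a finite dimensional C*-algebra $\mathcal A$.
\begin{itemize}
\item[(F1)] $\mathcal A$ is spanned by its projections.
\item[(F2)] The map $p\mapsto p\mathcal A$ is an order isomorphism from the projections of $\mathcal A$ onto its right ideals. For $x\geq0$, the ideal $x\mathcal A$ corresponds to the support of $x$.
\end{itemize}
A projection is \emph{non-trivial} if it is neither $0$ nor $1$. A positive map $\Phi$ on $\mathcal A$ is \emph{reducible} if $\Phi(p)\leq Cp$ for some non-trivial projection $p$ and some $C>0$.

Until Section \ref{sec:nontracial}, $\psi$ is a faithful positive trace on a C*-algebra $\M$. Let $H=L^2(\M,\psi)$, with $\langle x,y\rangle=\psi(x^*y)$. Left and right multiplication by $x$ are denoted by $L_x$ and $R_x$. Thus $L_x^*=L_{x^*}$, $R_x^*=R_{x^*}$ and $\M'=\{R_x:x\in\M\}$. Let $m\colon H\otimes H\to H$ be the multiplication map. The customary normalization is $mm^*=\id$, although we never use it. The \emph{Schur product} of $T,U\in B(H)$ is $T\bullet U=m(T\otimes U)m^*$.

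\begin{defn}[\cite{MRV}]
A \emph{quantum graph} is a triple $\G=(\M,\psi,A)$, where $A\in B(H)$ satisfies $A\bullet A=A$. It is \emph{real} if $A(x^*)=A(x)^*$ for all $x$, \emph{undirected} if $A=A^*$, and \emph{reflexive} if $A\bullet\id=\id$.
\end{defn}

Let $\Omega=\M\otimes\M^{\mathrm{op}}$, so that $(a\otimes b)(c\otimes d)=ac\otimes db$. It carries the faithful trace $\omega=\psi\otimes\psi$, and as a vector space it is $H\otimes H$. Put $\theta_{a,b}=|a\rangle\langle b^*|$, that is, $\theta_{a,b}(x)=a\,\psi(bx)$. Define a linear bijection $T\mapsto\widehat T$ from $B(H)$ onto $\Omega$ by $\widehat{\theta_{a,b}}=a\otimes b$. The following rules are standard; compare \cite{Daw24,Was}.

\begin{lemma}\label{lem:choi}
For $T,U\in B(H)$ and $x,y\in\M$:
\begin{enumerate}
\item[(a)] $\widehat{L_xTL_y}=(x\otimes y)\widehat T$ and $\widehat{R_xTR_y}=\widehat T(x\otimes y)$;
\item[(b)] $\omega(\widehat T)=\psi(T(1))$;
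\item[(c)] $(T\otimes\id)m^*(y)=\widehat{TL_y}$;
\item[(d)] $\widehat{T\bullet U}=\widehat T\,\widehat U$, and $(\widehat T)^*$ corresponds to the map $x\mapsto T(x^*)^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to take $T=\theta_{a,b}$ and $U=\theta_{c,d}$. For (a), we have $L_xTL_y=\theta_{xa,by}$ and $R_xTR_y=\theta_{ax,yb}$. Both sides of (b) equal $\psi(a)\psi(b)$. Both sides of (c) equal $a\otimes by$, because $\langle b^*\otimes z,m^*(y)\rangle=\langle z,by\rangle$ for all $z$. For (d), we have $T\bullet U=|ac\rangle\langle b^*d^*|=\theta_{ac,db}$ and $T(x^*)^*=\theta_{a^*,b^*}(x)$.
\end{proof}

By (c), $\widehat T=(T\otimes\id)m^*(1)$ is the \emph{Choi matrix} of $T$. From now on $\G$ is real and undirected. By (d),
\[
P:=\widehat A\quad\text{is a projection in }\Omega .
\]
Choi's theorem says that $T$ is completely positive if and only if $\widehat T\geq0$ (\cite{Choi}; see \cite[Proposition 3.7]{Was} for this form). In particular $A$ is completely positive.

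By (a) and (F2), the $\M'$-bimodules $V\subset B(H)$ correspond to the projections $Q\in\Omega$ through $\widehat V=Q\Omega$. The \emph{quantum relation} $S$ of $\G$ is the bimodule corresponding to $P$. By (a) and (d),
\begin{equation}\label{eq:S}
S=\spn\M'A\M'=\{A\bullet T:T\in B(H)\}.
\end{equation}
Hence $S=S^*$ and $C^*(S)=\sum_{k\geq1}S^k$, where $S^k$ is the span of the products of $k$ elements of $S$.

Some authors use another unital embedding $\M\subset B(K)$. Then $\Omega$ acts on $B(K)$ by $(x\otimes y)\cdot X=xXy$, and the quantum relation of $\G$ is $S_K=P\cdot B(K)$. This action is faithful, since each simple summand of $\Omega$ acts non-trivially. By (a), $S_H=S$.

Next we recall the homomorphisms into the trivial graph $T_2$. This is $\C^2$ with counting measure, standard basis $e_1,e_2$ and adjacency matrix $\id$.
\begin{itemize}
\item Put $E_A=(m\otimes\id)(\id\otimes A\otimes\id)(\id\otimes m^*)$, and let $E_{\id}$ be the same operator for $T_2$. A \emph{homomorphism} $\G\to T_2$ in the sense of \cite[Definition V.4]{MRV} is a unital $*$-homomorphism $f\colon\C^2\to\M$ such that
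\begin{equation}\label{eq:MRV}
E_A(f\otimes f)E_{\id}=E_A(f\otimes f).
\end{equation}
It is called \emph{surjective} if $f$ is injective.
\item A \emph{$(loc)$-homomorphism} $\G\to T_2$ is a pair of projections $q_1,q_2\in\M$ with $q_1+q_2=1$ and $q_iS_Kq_j=0$ for $i\neq j$. It is called \emph{surjective} if $q_1,q_2\neq0$. This is the operator form of a winning strategy with trivial ancilla for the game of \cite{BGH}; see \cite[Theorem 4.7]{BGH}, and \cite[Section 4]{Mat} for targets with loops. In \cite{BGH} the loops $\M'$ are first removed from $S_K$, which changes nothing here since $q_i\M'q_j=0$.
\end{itemize}

Finally, the \emph{gradient} and the \emph{Laplacian} of \cite[Section 2]{Mat} are, up to positive constants,
\[
\nabla=(A^*\otimes\id-\id\otimes A)m^*,\qquad \Delta=\nabla^*\nabla .
\]

\section{Connectivity}\label{sec:conn}

\begin{defn}[{\cite[Definition 3.1]{CGW}}]
The graph $\G$ is \emph{disconnected} if $L_pA=AL_p$ for some non-trivial projection $p\in\M$, and \emph{connected} otherwise.
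\end{defn}

\begin{thm}[{\cite[Theorem 3.4]{CGW}}]\label{thm:main}
Let $\G=(\M,\psi,A)$ be an undirected, real, tracial quantum graph, other than a single vertex without a loop. Let $p_k\in\Omega$ be the projection corresponding to $S^k$. The following are equivalent.
\begin{enumerate}
\item\label{c1} The completely positive map $A$ is reducible.
\item\label{c2} $L_pA=AL_p$ for some non-trivial projection $p\in\M$.
\item\label{c3} $(I-L_p)SL_p=0$ for some non-trivial projection $p\in\M$.
\item\label{c4} $C^*(S)\neq B(H)$.
\item\label{c5} $\sup_{k\geq1}p_k\neq1$.
\item\label{c6} For some injective unital $*$-homomorphism $f\colon\C^2\to\M$, the matrix $f^*Af$ equals its Schur product with the identity, that is, it is diagonal.
\item\label{c7} There is a surjective $(loc)$-homomorphism $\G\to T_2$.
\item\label{c8} There is a surjective homomorphism $\G\to T_2$ in the sense of \cite{MRV}.
\item\label{c9} The eigenvalue $0$ of $\Delta$ is not simple.
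\end{enumerate}
Moreover, $p_k$ is the support of the Choi matrix of $A^k$, and $p_1\leq p_2\leq\cdots$ if $\G$ is reflexive. If $\M=M_n$, then \eqref{c4} says that $C^*(S_{\C^n})\neq M_n$, and so implies $(S_{\C^n})^k\neq M_n$ for all $k$.
\end{thm}

\begin{rem}
The wording differs from the arXiv statement in \cite{CGW} at three points, and each change is forced. Condition \eqref{c9} is printed there without the negation; the intended meaning is clear from \cite[Proposition 4.4]{CGW}. Surjectivity is left implicit in \eqref{c7}, but $(q_1,q_2)=(1,0)$ is a $(loc)$-homomorphism for every graph. Finally, for the excluded graph $\M=\C$, $A=0$, conditions \eqref{c4} and \eqref{c5} hold and the others fail.
\end{rem}

The proof rests on two lemmas. In the first, $\psi(qA(p))$ should be read as the number of edges between $p$ and $q$.

\begin{lemma}\label{lem:cut}
Let $p,q\in\M$ be projections and let $\M\subset B(K)$ be a unital embedding. Then $\psi(qA(p))\geq0$, and
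\[
L_qAL_p=0\iff\psi(qA(p))=0\iff qS_Kp=0\iff E_A(q\otimes p)=0 .
\]
\end{lemma}

\begin{proof}
Put $Z=(q\otimes p)P$. Lemma \ref{lem:choi}(a)--(c) and the definitions give
\begin{align*}
\widehat{L_qAL_p}&=Z, & \psi(qA(p))&=\omega(Z),\\
qS_Kp&=Z\cdot B(K), & E_A(q\otimes p)&=(L_qA\otimes\id)m^*(p)=Z.
\end{align*}
Since $Z$ is a product of two projections, $\omega(Z)=\omega(Z^*Z)\geq0$. So each of the four conditions says that $Z=0$.
\end{proof}

\begin{lemma}\label{lem:gen}
If $\G$ is connected and $A\neq0$, then $C^*(S)=B(H)$.
\end{lemma}

\begin{proof}
Put $\B=C^*(S)$. By \eqref{eq:S}, $A\in\B$ and $\M'\B\subset\B$. For $\xi\in H$, the subspace $\B\xi$ is therefore a right ideal of $\M$, so it is the range of $L_p$ for a projection $p\in\M$. It is also invariant under $A=A^*$, so $L_p$ commutes with $A$. Hence $\B\xi$ is $0$ or $H$.

As $\B\neq0$, we can choose a non-zero projection $e\in\B$ of least rank. By (F1), $e\B e=\C e$. Let $\xi\in eH$ be a unit vector. Then $\xi\in\B\xi$, so $\B\xi=H$ and $eH=e\B e\xi=\C\xi$. Thus $e=|\xi\rangle\langle\xi|$, and the operators $bec^*=|b\xi\rangle\langle c\xi|$ with $b,c\in\B$ span $B(H)$.
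\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Conditions \eqref{c1}, \eqref{c2}, \eqref{c3}, \eqref{c6}, \eqref{c7} and \eqref{c8}.}
Non-trivial projections $p\in\M$ correspond to injective unital $*$-homomorphisms $f\colon\C^2\to\M$ by $q_1=f(e_1)=p$ and $q_2=f(e_2)=1-p$. We show that the six conditions are equivalent for each fixed $p$. Since $A=A^*$,
\[
L_pA=AL_p\iff L_{q_2}AL_{q_1}=0\iff L_{q_1}AL_{q_2}=0 .
\]
By Lemma \ref{lem:cut}, this is equivalent to each of the following:
\begin{itemize}
\item \eqref{c3} and \eqref{c7}, directly;
\item \eqref{c6}, because the entries of $f^*Af$ are $\psi(q_iA(q_j))$;
\item \eqref{c8}, because $E_{\id}(e_i\otimes e_j)=\delta_{ij}\,e_i\otimes e_j$, so that \eqref{eq:MRV} reads $E_A(q_i\otimes q_j)=0$ for $i\neq j$.
\end{itemize}
If $A(p)\leq Cp$, then $0\leq\psi(q_2A(p))\leq C\psi(q_2p)=0$, so $L_pA=AL_p$ by the same lemma. Conversely, if $L_pA=AL_p$, then the self-adjoint element $A(p)$ equals $pA(p)$. Hence $A(p)=pA(p)p\leq\|A(p)\|\,p$.

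\emph{Conditions \eqref{c4} and \eqref{c5}.}
If \eqref{c2} holds, then by \eqref{eq:S} the non-scalar operator $L_p$ commutes with $C^*(S)$, which gives \eqref{c4}. If \eqref{c2} fails, then $A\neq0$, since otherwise $\M=\C$ by (F1) and $\G$ is the excluded graph. So \eqref{c4} fails by Lemma \ref{lem:gen}. Conditions \eqref{c4} and \eqref{c5} are equivalent because, by (F2),
\[
\widehat{C^*(S)}=\sum_{k\geq1}p_k\Omega=\Big(\sup_{k\geq1}p_k\Big)\Omega .
\]

\emph{Condition \eqref{c9}.}
For $a,b,x\in\M$ we have
\begin{equation}\label{eq:grad}
\langle a\otimes b,\nabla x\rangle=\langle A(a)b,x\rangle-\langle aA^*(b),x\rangle=\langle b,\,A(a^*)x-A(a^*x)\rangle .
\end{equation}
So $\ker\Delta=\ker\nabla=\{x:R_xA=AR_x\}$. As $A=A^*$, this is a unital $*$-subalgebra of $\M$. By (F1), it is larger than $\C1$ exactly when it contains a non-trivial projection $p$. Since $A$ is real, taking adjoints in $\M$ shows that $A(ap)=A(a)p$ for all $a$ if and only if $A(pa)=pA(a)$ for all $a$. Thus \eqref{c9} is equivalent to \eqref{c2}, and all nine conditions are equivalent.

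\emph{The supplementary statements.}
If $\G$ is reflexive, then $\id=A\bullet\id\in S$, so $S^k\subset S^{k+1}$ and $p_k\leq p_{k+1}$. If $\M=M_n$, identify $H$ with $\C^n\otimes\C^n$ so that $L_x=x\otimes1$. Then $S=P\cdot B(H)=S_{\C^n}\otimes M_n$, and hence $C^*(S)=C^*(S_{\C^n})\otimes M_n$.

It remains to identify $p_k$ with the support of $\widehat{A^k}$. (This is an instance of the compatibility of quantum relations with composition of completely positive maps; see \cite{Daw26}.) By Lemma \ref{lem:choi}(a) and (F2), we must show that $S^k=\spn\M'A^k\M'$. The inclusion $\supset$ is clear. For $\subset$ it suffices, by induction, to show for all $y\in\M$ that
\[
Y\in X\Omega,\qquad\text{where }X=\widehat{A^{k+1}}\text{ and }Y=\widehat{AR_yA^k}.
\]
The map
\[
\Theta\colon\M\to M_2(\M),\qquad
\Theta(x)=(\id_{M_2}\otimes A)\left[\begin{pmatrix}1\\y^*\end{pmatrix}A^k(x)\begin{pmatrix}1&y\end{pmatrix}\right],
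\]
is completely positive, and $m^*(1)=\widehat{\id}\geq0$. So $(\Theta\otimes\id)m^*(1)$ is a positive element of $M_2(\Omega)$, and its first row is $(X,Y)$. We can therefore write $X=u^*u$ and $Y=u^*v$ with columns $u,v$ over $\Omega$. If $s$ is the support of $X$, then $us=u$, so $Y=sY\in X\Omega$.
\end{proof}

\section{The non-tracial case}\label{sec:nontracial}

Idempotence of $P$ entered the proof of the nine equivalences only through the identity $\omega(Z)=\omega(Z^*Z)$ in Lemma \ref{lem:cut}. If $P$ is merely positive, then $\omega(Z)=\omega(W^*W)$ with $W=(q\otimes p)P^{1/2}$. So $\omega(Z)\geq0$ still holds, and $\omega(Z)=0$ still forces $Z=WP^{1/2}=0$. The equivalences therefore hold for every completely positive map which is self-adjoint with respect to a faithful trace. The case $\M=\C$, $A=0$ has to be excluded only for \eqref{c4} and \eqref{c5}.

Now let $\psi=\tau(\rho\,\cdot)$, where $\tau$ is a faithful trace and $\rho\in\M$ is positive and invertible. Define $m^*$, quantum graphs, $\nabla$ and $\Delta$ as before, using the GNS inner product $\psi(x^*y)$ and assuming $mm^*=\id$. The adjacency matrix of a real quantum graph is again completely positive \cite[Proposition 3.7]{Was}.

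We follow the conventions of \cite[Section 4]{CGW}. Put $\iota(x)=\rho^{1/4}x\rho^{1/4}$. The \emph{KMS inner product} on $\M$ is the one for which $\iota$ is a unitary onto $L^2(\M,\tau)$. The graph is \emph{KMS-symmetric} if the completely positive map $\widetilde A=\iota A\iota^{-1}$ is self-adjoint on $L^2(\M,\tau)$. It is then \emph{disconnected} if $\widetilde A$ commutes with $L_p$ for a non-trivial projection $p$. A \emph{surjective homomorphism} onto $T_2$ is a map $g\colon\C^2\to\M$ such that $f=\iota g$ is an injective unital $*$-homomorphism and $g^*Ag$ is diagonal, where $g^*$ is the KMS adjoint.

\begin{prop}
For a real KMS-symmetric quantum graph $\G=(\M,\psi,A)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\G$ is disconnected.
\item[(ii)] $A$ is reducible.
\item[(iii)] $\G$ has a surjective homomorphism onto $T_2$.
\item[(iv)] The eigenvalue $0$ of $\Delta$ is not simple.
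\end{enumerate}
\end{prop}

\begin{proof}
We match these with conditions \eqref{c2}, \eqref{c1}, \eqref{c6} and \eqref{c9} for $\widetilde A$. For (i) this is the definition.

For (ii), note that a positive element lies between two positive multiples of its support. So a positive map $\Phi$ is reducible exactly when $\Phi(x)\leq Cx$ for some $C>0$ and some $x\geq0$ which is neither zero nor invertible. Conjugation by $\iota$ preserves this property.

For (iii), we have $g^*Ag=f^*\widetilde Af$.

For (iv), formula \eqref{eq:grad} used neither traciality nor self-adjointness, so $\ker\Delta=\{x:R_xA=AR_x\}$. Since $\iota R_x\iota^{-1}=R_{\rho^{-1/4}x\rho^{1/4}}$, this space has the same dimension as $\{y:R_y\widetilde A=\widetilde AR_y\}$, which is the kernel of the Laplacian of $\widetilde A$.
\end{proof}

This recovers \cite[Propositions 4.3, 4.4 and 4.6]{CGW}. There the criterion (iv) is stated under the stronger assumption that $A$ is self-adjoint for the GNS inner product.

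\begin{thebibliography}{CGW25}

\bibitem[Arv76]{Arv}
W.~Arveson, \emph{An invitation to C*-algebras}, Graduate Texts in Mathematics 39, Springer, 1976.

\bibitem[BGH22]{BGH}
M.~Brannan, P.~Ganesan and S.~J.~Harris, \emph{The quantum-to-classical graph homomorphism game}, J. Math. Phys. \textbf{63} (2022); arXiv:2009.07229.

\bibitem[CS21]{CS}
J.~A.~Ch\'avez-Dom\'inguez and A.~T.~Swift, \emph{Connectivity for quantum graphs}, Linear Algebra Appl. \textbf{608} (2021); arXiv:1911.00446.

\bibitem[Cho75]{Choi}
M.-D.~Choi, \emph{Completely positive linear maps on complex matrices}, Linear Algebra Appl. \textbf{10} (1975), 285--290.

\bibitem[CGW25]{CGW}
K.~Courtney, P.~Ganesan and M.~Wasilewski, \emph{Connectivity for quantum graphs via quantum adjacency operators}, arXiv:2505.22519.

\bibitem[Daw24]{Daw24}
M.~Daws, \emph{Quantum graphs: different perspectives, homomorphisms and quantum automorphisms}, Commun. Amer. Math. Soc. \textbf{4} (2024); arXiv:2203.08716.

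\bibitem[Daw25]{Daw25}
M.~Daws, \emph{Quantum graphs in infinite-dimensions: Hilbert--Schmidts and Hilbert modules}, arXiv:2511.23121.

\bibitem[Daw26]{Daw26}
M.~Daws, \emph{Quantum relations in the general setting: composition and adjacency operators}, arXiv:2602.18361.

\bibitem[DSW13]{DSW}
R.~Duan, S.~Severini and A.~Winter, \emph{Zero-error communication via quantum channels, noncommutative graphs, and a quantum Lov\'asz number}, IEEE Trans. Inform. Theory \textbf{59} (2013), 1164--1174.

\bibitem[Mat24]{Mat}
J.~Matsuda, \emph{Algebraic connectedness and bipartiteness of quantum graphs}, Comm. Math. Phys. \textbf{405} (2024); arXiv:2310.09500.

\bibitem[MRV18]{MRV}
B.~Musto, D.~Reutter and D.~Verdon, \emph{A compositional approach to quantum functions}, J. Math. Phys. \textbf{59} (2018); arXiv:1711.07945.

\bibitem[Spi26]{Spi}
G.~L.~Spitzer, \emph{Unification of quantum graph properties}, arXiv:2607.28024.

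\bibitem[Was24]{Was}
M.~Wasilewski, \emph{On quantum Cayley graphs}, Doc. Math. \textbf{29} (2024).

\bibitem[Wea12]{Wea}
N.~Weaver, \emph{Quantum relations}, Mem. Amer. Math. Soc. \textbf{215} (2012); arXiv:1005.0354.

\bibitem[Zhu26]{Zhu}
J.~Zhu, \emph{Categorical (co)limits of quantum graphs}, arXiv:2605.13019.

\end{thebibliography}

\end{document}
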